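# Knots in handlebodies with boundary-reducing surgeries have bounded width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a knot in a handlebody of genus $g$ has irreducible, $\partial$–irreducible, atoroidal exterior and a nontrivial surgery with compressible boundary. We show that its exterior can be cut along closed incompressible surfaces into pieces of Heegaard genus at most $Cg$, where $C$ is a universal constant.

## 1 Introduction

Which knots in a handlebody have a nontrivial Dehn surgery that is again a handlebody? In the solid torus, Gabai [G2] proved that they are at most 1–bridge, and this led to their classification [Be]. Wu [W2] conjectured the same bound in every genus. Bowman [Bo] found counterexamples in genus two. Baker, Bowman and Luecke [BBL] then showed that the bridge number is unbounded in every genus $g\ge2$. The general restrictions of Wu [W1] and Scharlemann [S] concern the surgery slope and the compressing curves, and do not bound the complexity of the knot.

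The *tunnel number* $t(K)$ is the least number of arcs that must be drilled from the exterior of $K$ to leave a handlebody. Bowman showed that $K$ is 1–bridge exactly when one arc suffices, so Wu's conjecture is a statement about Heegaard splittings of the exterior. We prove that a bound of this kind holds for the generalized Heegaard splittings of Scharlemann and Thompson [ST].

**Theorem 1.1.** *There is a constant $C$ with the following property. Let $K$ be a knot in a handlebody of genus $g\ge2$ whose exterior $X$ is irreducible, $\partial$–irreducible and atoroidal. Suppose that a nontrivial surgery on $K$ yields a manifold with compressible boundary, for example a handlebody. Then $X$ can be cut along disjoint closed incompressible surfaces into pieces of Heegaard genus at most $Cg$.*

*Proof.* Section 3 defines a number $w$ that is linear in $g$. Suppose that $X$ cannot be cut into pieces of Heegaard genus at most $w$. Propositions 3.3 and 4.1 then single out certain *large* submanifolds of $X$. In Section 6 we use these to define integers $\mu(h)$ for $g-1\le h\le g+198$, which are positive by Lemma 6.2. Propositions 7.2 and 6.3 give
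$$\mu(g+53)\le 2916\,\mu(g+197)\le 2916\left(\tfrac{17}{18}\right)^{144}\mu(g+53)<\mu(g+53),$$
a contradiction. ∎

**Corollary 1.2.** *For $K$ as above, let $s$ be the largest number of disjoint, pairwise nonparallel, closed essential surfaces of genus at most $Cg$ in $X$. Then $t(K)\le C'g(s+1)$ for a universal constant $C'$.*

*Proof.* After discarding redundant surfaces we have at most $s+1$ pieces. The boundary of each has total genus at most $2Cg$. By boundary stabilization, each piece has a splitting of genus at most $3Cg$ for any partition of its boundary. Amalgamate these, and boundary stabilize once more if needed to put $\partial X$ on one side. ∎

Conversely, $s$ is bounded in terms of $g$ and $t(K)$ [ES]. We do not bound $s$, so it remains open whether $t(K)$ is bounded in terms of $g$ alone. That question is the handlebody version of a conjecture of Baker, Gordon and Luecke for knots in $S^3$ [BGL, Conjecture 1.9]. Their results require a nonintegral slope, whereas the surgeries in [Bo, BBL] are integral.

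Section 2 fixes notation and quotes two theorems. In Sections 3 and 4 we show that a counterexample would assign a large side to every surface of small genus. This adapts the tangles of Robertson and Seymour [RS] from graphs to 3–manifolds. Section 5 shows that disks in the two fillings must meet. Section 6 counts parallel arcs, in the tradition of [GL], to remove a fixed proportion of their intersections by drilling one tunnel. The repetition of this step resembles the orbit counting of [AHT]. Section 7 uses the Thurston norm to bring the genus back down.

## 2 Definitions

Write $\partial X=T\cup F$, where $T=\partial N(K)$ and $F$ has genus $g$. Let $\alpha$ be the meridian and $\beta$ the surgery slope. If $X'\subseteq X$ contains $T$, then $X'(\gamma)$ is its filling along the slope $\gamma$.

Since $X$ embeds in $S^3$, every closed surface in $X$ is orientable and separating. The *regions* of a closed surface are the closures of its complementary components. Spheres are not called incompressible. Let $h(\Phi)$ be the sum of $\operatorname{genus}-1$ over the components of $\Phi$ other than spheres. For a 3–manifold $Y$, put $h(Y)=h(\partial Y)$. As usual, $\chi_-$ is the sum of $\max(0,-\chi)$ over the components of a surface. *Swapping* means removing circles of intersection by exchanging innermost disks.

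Suppose that a torus cobounds with $T$ a submanifold of $X$ in which it is incompressible. The torus separates $T$ from $F$, so irreducibility makes it incompressible on the other side too. Therefore

$$\text{such a torus is parallel to }T.\tag{2.1}$$

Choose compressing disks $\widehat P\subseteq X(\alpha)$ and $\widehat Q\subseteq X(\beta)$ for $F$ that meet the filling solid tori minimally. The planar surfaces $P=\widehat P\cap X$ and $Q=\widehat Q\cap X$ are incompressible.

**Theorem 2.1** (Scharlemann [S, Theorem 6.1]). *Let $k$ be a knot with irreducible, $\partial$–irreducible exterior in a compact orientable 3–manifold $M$ with compressible boundary. Let $M'$ be obtained by nontrivial surgery on $k$. If a torus component of $\partial M'$ compresses, then $k$ is cabled, or $M'$ is a solid torus, or $M'$ is the connected sum of a solid torus and a lens space.*

**Theorem 2.2** (Gabai [G1, Theorem 1.8]). *Let $M$ be compact, orientable and irreducible, with boundary a union of tori. Let $R$ be a norm minimizing surface in a nonzero class of $H_2(M,\partial M)$, missing a boundary torus $T$. Suppose that every torus which cobounds with $T$ a submanifold of $M\setminus R$, and is incompressible in that submanifold, is parallel to $T$. Then $R$ is incompressible in all but at most one filling of $T$.*

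## 3 Thin pieces

A *piece* is a compact connected submanifold of $\operatorname{int}X$ whose boundary is incompressible in $X$. We regard $X$ as a piece by removing a collar. A piece is *$w$–thin* if it can be cut along closed incompressible surfaces into manifolds of Heegaard genus at most $w$.

The *cores* of a compact irreducible manifold are the $\partial$–irreducible components, other than balls, left after maximally compressing its boundary. If a surface $S$ is properly embedded in a piece $Y$, the components of $Y$ cut along $S$ are its *parts*.

**Lemma 3.1.** *There is a universal constant $c\ge1$ with the following property. Let $S$ be an orientable surface properly embedded in a piece $Y$, with $\partial S$ essential in $\partial Y$, with no sphere components and at most one torus. Let $w\ge c\,(h(Y)+|\chi(S)|+1)$. If the parts are irreducible and all their cores are $w$–thin pieces, then $Y$ is $w$–thin.*

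*Proof.* We first bound the number of annuli in $S$. If a part is a product between two annuli, or between an annulus and $\partial Y$, delete an annulus. This does not change the cores. When no such parts remain, every region of parallelism of either kind contains a component of $S$ that is not an annulus. So all but $O(|\chi(S)|+1)$ of the annuli belong to a family of essential, pairwise nonparallel annuli.

Such a family has $O(h(Y)+1)$ members. To see this, enlarge it to a maximal one and cut $Y$ along it. Since $X$ is atoroidal, the components with $\chi=0$ combine into fibered solid tori and at most one thickened torus, in which the annuli are vertical. No two annuli are parallel in the boundary of a component with $\chi<0$, because an adjacent pair could be pushed into that component to give a further member. Hence $O(h(Y)+1)$ annuli meet these components. The others correspond to disjoint nonparallel essential arcs in base orbifolds that have $O(h(Y)+1)$ sides in all.

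Now push the cores into the interiors of the parts. Their complement in $Y$ is obtained from $N(\partial Y\cup S)$ by adding 2–handles and 3–handles. This neighborhood is built on a collar of $\partial Y$ using $O(h(Y)+|\chi(S)|+1)$ one-handles. For suitable $c$, each component of the complement therefore has Heegaard genus at most $w$. Cut $Y$ along the boundaries of the cores, and then decompose the cores. ∎

Fix
$$n=g+200,\qquad k=4n,\qquad w=c(3k+1),$$
and write *thin* for $w$–thin. A product $\Phi\times I$ with $\Phi$ of genus at most $k+1$ is thin.

**Lemma 3.2.** *Suppose that a piece $Y_0$ has a strongly irreducible Heegaard surface $\Sigma$ of genus at most $n$. Then every piece $Y\subseteq Y_0$ with $h(Y)\le2k$ is thin.*

*Proof.* We can isotop $\Sigma$ to meet $\partial Y$ in curves essential in both surfaces [Sc]. Put $S=\Sigma\cap Y$, so that $|\chi(S)|\le k$. Each part is obtained by cutting a compression body of the splitting along an incompressible surface. Its cores are therefore bounded by closed incompressible surfaces in that compression body. They are products parallel into $\partial Y_0$, and Lemma 3.1 applies. ∎

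**Proposition 3.3.** *Suppose that $X$ is not thin. Then every connected incompressible closed surface of genus at most $n$ can be given a* preferred side, *invariantly under isotopy, so that the following hold.*

1. *The preferred sides of two disjoint surfaces intersect.*
2. *If a piece $Y_0$ has a strongly irreducible Heegaard surface of genus at most $n$, some component of $\partial Y_0$ prefers the side not containing $Y_0$.*
3. *Collars of $T$ and $F$ are not preferred.*

*Proof.* Among pieces with $h\le k$ that are not thin, there is a minimal one $Y$. By this we mean that any other such piece inside $Y$ is the complement of a collar of $\partial Y$. Otherwise an infinite descending sequence would cut arbitrarily many nonproduct regions out of $X$, contrary to Kneser–Haken finiteness.

There are finitely many isotopy classes of closed incompressible surfaces of genus at most $n$ [JO]. Take least area representatives of these classes and of $\partial Y$, and perturb them to be transverse. By [FHS], representatives that can be made disjoint are disjoint, and each meets $\partial Y$ in curves essential in both surfaces.

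Let $\Phi$ be a disjoint union of representatives with $|\chi(\Phi)|\le k$, and cut $Y$ along $S=\Phi\cap Y$. The parts are $\pi_1$–injective in $X$, so their cores are pieces. Call a part *heavy* if one of its cores is not thin.

*There is exactly one heavy part.* Lemma 3.1 gives at least one. Let $A$ be heavy, with a core $Y'$ that is not thin. By minimality, either $h(Y')>k$ or $Y'$ is the complement of a collar in $Y$. In the first case
$$|\chi(A\cap\partial Y)|>2k-|\chi(S)|\ge k.$$
This cannot happen for two parts, since $|\chi(\partial Y)|\le2k$. In the second case all other parts lie in the collar. Their cores are products, so they are not heavy.

Let a connected representative prefer the side containing its heavy part. This defines a preference for its whole isotopy class, since the two sides are distinguished by which one contains $F$.

Property (1) is clear for parallel surfaces. Suppose that two disjoint representatives had disjoint preferred sides. Their heavy parts would be two heavy parts for their union, which is impossible.

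Property (2) is clear if $Y_0$ is a product. Otherwise take $\Phi=\partial Y_0$, whose components are pairwise nonparallel and which satisfies $|\chi(\Phi)|\le k$. Its heavy part has a core with $h\le2k$ that is not thin, so this part lies outside $Y_0$ by Lemma 3.2. It is then also the heavy part for the component of $\Phi$ that separates it from $Y_0$.

Property (3) holds because every piece in a collar is thin. ∎

## 4 Large regions

From now on, assume that $X$ is not thin. We extend the preference to compressible surfaces. All closed surfaces in this section have components of genus at most $n$.

Let $\Delta$ be a disk with $\Delta\cap\Phi=\partial\Delta$, whose boundary may be inessential. Write $\Phi_\Delta$ for the result of surgering $\Phi$ along $\Delta$. Each region of $\Phi_\Delta$ *comes from* a unique region of $\Phi$, the one it overlaps outside $N(\Delta)$.

**Proposition 4.1.** *Each closed surface $\Phi$ can be assigned a region $L(\Phi)$, invariantly under isotopy, so that the following hold.*

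1. *If $\Phi$ is connected and incompressible, $L(\Phi)$ is its preferred side. If $\Phi$ lies in a ball, $L(\Phi)$ contains $\partial X$.*
2. *If $\Phi'$ is a union of components of $\Phi$, then $L(\Phi)\subseteq L(\Phi')$.*
3. *$L(\Phi_\Delta)$ comes from $L(\Phi)$.*

*Proof.* Let a sphere prefer the side that is not a ball. Call $\Phi$ *terminal* if its components are spheres or incompressible. Their preferred sides intersect pairwise. The graph dual to $\Phi$ is a tree, so exactly one region lies on the preferred side of every component. Call it $L(\Phi)$.

We induct on the largest genus $j$ of a component. For $j=0$, $L(\Phi)$ is the region containing $\partial X$.

Let $\Phi$ be connected and compressible, of genus $j$. Each compressing disk $\Delta$ *selects* the side of $\Phi$ from which $L(\Phi_\Delta)$ comes. We show that all compressing disks select the same side.

Disjoint disks $\Delta,\Delta'$ agree, by (3) applied to $\Phi_\Delta$ and $\Phi_{\Delta'}$. Innermost circle and outermost arc surgeries join any two disks on the same side by a sequence in which consecutive disks are disjoint. So disks on the same side agree. It remains to treat the case in which $\Phi$ compresses on both sides and disks on opposite sides always meet.

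If $\Phi$ lies in a ball, each side has a compressing disk in the ball. Both disks select the side containing $\partial X$.

Otherwise, maximally compress $\Phi$ into each side, and fill in the resulting spheres with balls. These balls miss $\Phi$. We obtain a submanifold $Y_0$ with strongly irreducible Heegaard surface $\Phi$. Its boundary is incompressible inside by [CG] and outside by maximality, so $Y_0$ is a piece. By Proposition 3.3, exactly one component of $\partial Y_0$ prefers the side away from $Y_0$. Both maximal compressions select the side of $\Phi$ containing that component.

This defines $L$ for connected surfaces of genus $j$. For a disconnected surface, compress until it is terminal and trace the region $L$ back. The region obtained lies in $L(\Phi_i)$ for every component $\Phi_i$. Define $L(\Phi)$ to be this region. Then (1) and (2) hold.

It suffices to check (3) for connected $\Phi$. If $\partial\Delta$ is essential, (3) is the definition. If not, $\Phi_\Delta$ is the union of a sphere and a surface $\Phi'$ homeomorphic to $\Phi$. Either $\Phi'$ is isotopic to $\Phi$ across the ball bounded by the sphere, or $\Phi$ lies in a ball. In these cases (3) follows from isotopy invariance and from (1), respectively. ∎

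Call a compact connected submanifold $Z\subseteq\operatorname{int}X$ *large* if $L(\partial Z)=Z$. The complement of a collar of $\partial X$ is large, and no large region lies in a ball.

**Lemma 4.2.** *Let $Z$ be large.*

1. *If $Z\subseteq Z'\subseteq\operatorname{int}X$, where $Z'$ is compact and connected and its boundary components have genus at most $n$, then $Z'$ is large.*
2. *Cutting $Z$ along a properly embedded disk leaves a large component.*
3. *If $h(Z)\le n-2$, drilling a properly embedded arc from $Z$ leaves a large region, and increases $h$ by at most one.*
4. *If $h(Z)\le n-2$, cutting $Z$ along an annulus or Möbius band whose boundary is essential in $\partial Z$ leaves a large component, and does not increase $h$.*

*Proof.* For (1), shrink $Z$ slightly and apply Proposition 4.1(2) to $\partial Z\cup\partial Z'$. For (2) and (3), apply Proposition 4.1(3) to the disk and to a meridian disk of the arc, respectively. For (4), drill a spanning arc and then cut along the remaining disk. This preserves the Euler characteristic of the boundary and creates no spheres. ∎

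## 5 Disks in the two fillings

**Lemma 5.1.** *Let $X'\subseteq X$ be a compact, connected, irreducible submanifold containing $T$. Let $J$ and $J'$ be disjoint knots in its interior, neither null-homotopic in $X'$. If they bound disks $D\subseteq X'(\alpha)$ and $D'\subseteq X'(\beta)$, then $D$ meets $J'$ or $D'$ meets $J$.*

*Proof.* Suppose not. Maximally compress $\partial X'$ in the complement of $J\cup J'$, and swap $D$ and $D'$ off the compressing disks. Both knots remain in the component containing $T$, since they are not null-homotopic.

Drill $J\cup J'$ from that component to obtain $X''$. This manifold is irreducible. It is also $\partial$–irreducible, because $\pi_1(X')$ is torsion-free and $X'$ has no nonseparating sphere.

The torus $\partial N(J)$ compresses in $X''(\alpha)$, and $\partial N(J')$ compresses in $X''(\beta)$. Since $X''(\beta)$ has more than one boundary component, Theorem 2.1 gives a cable space adjacent to $T$. This contradicts (2.1). ∎

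We also apply this lemma to curves in $\partial X'$, after pushing them slightly inside.

**Lemma 5.2.** *Every large region meets every surface isotopic to $P$ or $Q$.*

*Proof.* Suppose that a large region misses one of these surfaces. Compress its boundary along disks disjoint from that incompressible surface, always passing to the large region, and fill in any spheres. We arrive at a piece $Z$ that misses the surface.

Suppose first that $Z$ misses $Q$. A component of $\partial Z$ compresses in the handlebody $X(\alpha)$. The compressing disk and $\widehat Q$ contradict Lemma 5.1.

So $Z$ misses $P$ and meets every surface isotopic to $Q$. Isotop $Q$ to meet $\partial Z$ in curves essential in $\partial Z$. The subdisk of $\widehat Q$ bounded by one of these curves, together with $\widehat P$, contradicts Lemma 5.1. ∎

## 6 The position of $P$ and $Q$

A *configuration* consists of a large region $Z$ and surfaces isotopic to $P$ and $Q$, still called $P$ and $Q$, in general position. We require that $h(Z)\le n-2$ and that $\partial Z$ contain no spheres. Whenever an operation creates a boundary sphere, we fill it in with a ball.

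Put
$$I=|P\cap Q\cap\partial Z|.$$
Thus $P\cap Q\cap Z$ contains $I/2$ arcs. For $g-1\le h\le n-2$, let $\mu(h)$ be the least value of $I$ among configurations with $h(Z)\le h$.

An *inner disk* of $P$ is a disk component of $\widehat P\setminus\operatorname{int}Z$. It is *punctured* if it meets the filling solid torus. The boundary of a punctured inner disk is essential in $P$, so it is not null-homotopic in $X$. The same terms apply to $Q$. Let $p$ and $q$ be the numbers of inner disks of $P$ and $Q$.

A *marking* is a possibly empty link $\Lambda\subseteq X\setminus Z$. Each component is required not to be null-homotopic in $X$, and to bound a disk disjoint from $Z$ in a specified one of $X(\alpha)$ and $X(\beta)$. A marked configuration is *tidy* if it satisfies the following conditions.

- **(a)** The curves of $P\cap\partial Z$ and $Q\cap\partial Z$ are essential in $\partial Z$ and form no bigons.
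- **(b)** Neither $P\cap Z$ nor $Q\cap Z$ has a disk component, and every unpunctured inner disk meets $\Lambda$.
- **(c)** No circle of $P\cap Q$ bounds a disk in $P\cap Z$ or $Q\cap Z$.
- **(d)** Each arc of $P\cap Q\cap Z$ is essential in both $P\cap Z$ and $Q\cap Z$, and lies in no annulus component of either. No two arcs are parallel in both surfaces.

**Lemma 6.1.** *A marked configuration can be replaced by a tidy one with the same marking, without increasing $h(Z)$, $I$, $|P\cap\Lambda|$ or $|Q\cap\Lambda|$.*

*Proof.* Order configurations lexicographically by

- $I$,
- the sum of the squares of the genera of the components of $\partial Z$,
- the total number of curves in $P\cap\partial Z$ and $Q\cap\partial Z$, and
- the number of circles in $P\cap Q\cap Z$.

We correct the first condition that fails by a move that lowers this complexity and increases none of the four quantities in the statement.

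(a) An innermost curve of $P\cap\partial Z$ that is trivial in $\partial Z$ also bounds a disk in $P$. Replace that disk by a push-off of the disk in $\partial Z$. This is an isotopy because $X$ is irreducible, and it lowers the third entry. The same applies to $Q$. An innermost bigon is removed by an isotopy near $\partial Z$, which lowers $I$.

(b) Compress $\partial Z$ along the offending disk and pass to the large region. This lowers the second entry and creates no points of $P\cap Q\cap\partial Z$. If the disk lies outside $Z$, it misses $\Lambda$, and we swap the disks bounded by $\Lambda$ off it. A ball that is filled in contains none of those disks, so $\Lambda$ remains a marking.

(c) An innermost such disk in one surface has the same boundary as a disk in the other. Replace the latter by a push-off of the former. This lowers the fourth entry without raising the others.

(d) Push $\partial Z$ across the disk cut off by an inessential arc, or cut $Z$ along an annulus component containing an arc. Either move lowers $I$. For the second we use Lemma 4.2(4).

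Finally, suppose that two arcs are parallel in both surfaces. Choose them so that the two rectangles between them have no other arc in common. By (c) the rectangles have no circles in common, so their union is an embedded annulus or Möbius band. Its boundary is essential in $\partial Z$. For an annulus this follows from the absence of bigons, and for a Möbius band from the absence of projective planes in $X$. Cutting $Z$ along it lowers $I$. ∎

In a tidy configuration, call the parallelism classes of the arcs in $P\cap Z$ the *$P$–classes*, and define *$Q$–classes* similarly. Let $a$ and $b$ be their numbers.

**Lemma 6.2.** *A tidy configuration satisfies $a\le3p$, $b\le3q$ and $I\le18pq$. If $\Lambda$ is empty, the boundary of each inner disk of $P$ meets that of each inner disk of $Q$, and $I\ge pq\ge1$. In particular, $\mu(h)\ge1$.*

*Proof.* Since $\widehat P$ is a disk, $-\chi(P\cap Z)\le p-1$. There are no disk components, and the arcs lie in components with $\chi<0$. Hence $a\le3p$, and likewise $b\le3q$. By (d), an arc is determined by its two classes, so $I\le2ab\le18pq$.

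Let $\Lambda$ be empty. By Lemma 5.2, $P$ meets $\partial Z$. By (b), a curve of intersection innermost in $\widehat P$ bounds an inner disk. So $p\ge1$, and likewise $q\ge1$. All inner disks are punctured, and Lemma 5.1 shows that their boundaries meet as claimed. The last statement now follows from Lemma 6.1. ∎

**Proposition 6.3.** *For $g-1\le h\le n-3$ we have $\mu(h+1)\le\frac{17}{18}\mu(h)$.*

*Proof.* Take a tidy configuration with empty marking that realizes $\mu(h)$, and put $E=I/2$. For an arc $e$, let $m(e)$ be the size of its $P$–class. By the Cauchy–Schwarz inequality,
$$\sum_e m(e)=\sum_{P\text{–classes }\mathcal A}|\mathcal A|^2\ge\frac{E^2}{a}.$$
So some $Q$–class $\mathcal B$ satisfies
$$\sum_{e\in\mathcal B}m(e)\ge\frac{E^2}{ab}\ge E\cdot\frac{pq/2}{9pq}=\frac E{18}.$$

Each class spans a rectangle, which degenerates to an arc if the class has one member. Let $\Gamma$ be the union of the rectangle of $\mathcal B$ and the rectangles of all $P$–classes meeting $\mathcal B$. The latter are mutually disjoint. By (c) and (d), each meets the former in exactly one arc.

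Thus $\Gamma$ is the product of a tree and an interval, with its two ends in $\partial Z$. Removing $N(\Gamma)$ from $Z$ is therefore the same as drilling one arc. The result is large by Lemma 4.2(3). At least $E/18$ arcs of $P\cap Q\cap Z$ have disappeared, and none has been created. ∎

## 7 Reducing the genus

Consider a tidy configuration with empty marking. Let $D$ and $D'$ be inner disks of $P$ and $Q$. Put $J=\partial D$, $J'=\partial D'$ and $m=|J\cap J'|\ge1$.

Let $W$ be the component of $X\setminus\operatorname{int}Z$ containing $T$. It is irreducible, because $Z$ does not lie in a ball.

**Lemma 7.1.** *There is a submanifold $U\subseteq W$ containing $T$, cut off from $X$ by a connected closed surface of genus at most $m+1$ that contains $J\cup J'$, such that $J$ bounds a disk in $U(\alpha)$ and $J'$ bounds a disk in $U(\beta)$.*

*Proof.* Let $S$ be a regular neighborhood of $J\cup J'$ in $\partial Z$. It is connected, and $\chi(S)=-m$. Consider oriented surfaces in $W$ that have no closed components and have oriented boundary $\partial S$. Choose one, $R$, with least $\chi_-$, and subject to this with greatest $\chi$. Then $R$ is incompressible in $W$, and $-\chi(R)\le m$.

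The closed connected surface $R\cup S$ has genus at most $m+1$. Let $U$ be its side not containing $Z$.

**Claim.** *$R$ is incompressible in at least one of $W(\alpha)$ and $W(\beta)$.*

Assume the claim for the moment. By symmetry, say that $R$ is incompressible in $W(\alpha)$. Swapping $D$ off $R$ gives a disk bounded by $J$ on the $U$ side. Since $J$ is not null-homotopic in $X$, we have $T\subseteq U$.

A compressing disk for $R$ in $W(\beta)$ would lie in $U(\beta)$. Its boundary would miss $J$ and would not be null-homotopic in $U$, contradicting Lemma 5.1. So $D'$ can be swapped off $R$ as well, which proves the lemma.

To prove the claim, suppose that $R$ compresses in both fillings. We build a manifold to which Theorem 2.2 applies.

*Step 1: cutting.* The compressions do not occur on annuli of $R$. Indeed, the core of such an annulus is parallel to a curve of $\partial S$, which misses $J\cup J'$, and Lemma 5.1 applies in $W$.

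Cut $W$ along $R$ and take the component containing $T$. Maximally compress the part of its boundary complementary to the components of $R$ with $\chi<0$. Let $W_0$ be the resulting component containing $T$, and write
$$\partial W_0=T\cup R_0\cup G,$$
where $R_0$ is the union of those components of $R$ with $\chi<0$ that lie in $\partial W_0$.

The manifold $W_0$ is irreducible. The surfaces $R_0$ and $G$ are incompressible in it, and $G$ has no disk components. By swapping, $R_0$ compresses in both $W_0(\alpha)$ and $W_0(\beta)$. By the choice of $R$, no oriented surface in $W_0$ with boundary $\partial R_0$ has smaller $\chi_-$ than $R_0$.

*Step 2: doubling.* By Myers [M], a mirror copy of $W_0$ contains a knot whose exterior $W_1$ is irreducible, $\partial$–irreducible and anannular. Glue $W_0$ to $W_1$ by the identity along $R_0\cup G$. Then drill out the curves $\partial R_0$, and call the result $M$.

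The manifold $M$ is irreducible and has toral boundary. The surfaces $R_0$ and $G$ are properly embedded and incompressible in it. Each new torus meets $R_0$ in one curve, so $[R_0]\ne0$ in $H_2(M,\partial M)$.

*Step 3: $R_0$ is norm minimizing.* Let $\Sigma$ be a norm minimizing surface in its class. After capping off cancelling boundary curves with annuli and compressing, we may assume that $\Sigma$ is incompressible and that $\partial\Sigma$ is parallel to $\partial R_0$. Isotop $\Sigma$ so that its boundary is on the $W_0$ side and it meets $R_0\cup G$ in circles essential in both surfaces.

Reflect $\Sigma\cap W_1$ into $W_0$. We now have two surfaces in $W_0$ whose values of $\chi_-$ add up to $\chi_-(\Sigma)$. Their oriented boundaries cancel, apart from $\partial R_0$. The cut and paste argument for the triangle inequality of the Thurston norm turns them into an embedded surface in $W_0$ with boundary $\partial R_0$ and $\chi_-\le\chi_-(\Sigma)$. By Step 1, $\chi_-(R_0)\le\chi_-(\Sigma)$.

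*Step 4: tori.* Suppose that a torus $T'$ cobounds with $T$ a submanifold of $M\setminus R_0$ in which it is incompressible. Since $M$ is irreducible and has other boundary components, $T'$ is incompressible in $M$. Isotop it in $M\setminus R_0$ to meet $G$ minimally.

Any annulus of $T'\cap W_1$ is parallel to an annulus in $\partial W_1$. That annulus cannot contain a component of $R_0$, since these have $\chi<0$. It therefore lies in $G$, and we could reduce $T'\cap G$. So $T'$ misses $G$.

The submanifold between $T$ and $T'$ contains no other component of $\partial M$, so it lies in $W_0\subseteq X$. By (2.1), $T'$ is parallel to $T$.

Theorem 2.2 now says that $R_0$ compresses in at most one filling of $M$ along $T$. This contradicts Step 1 and proves the claim. ∎

**Proposition 7.2.** *For $g-1\le h\le n-2$ we have $\mu(g+53)\le2916\,\mu(h)$.*

*Proof.* Take a tidy configuration with empty marking that realizes $\mu(h)$. Over the $pq$ pairs of inner disks, the averages of $|J\cap J'|$, $|J\cap Q|$ and $|J'\cap P|$ are at most $I/pq$, $I/p$ and $I/q$, respectively. Each of these bounds is exceeded threefold by fewer than a third of the pairs. So some pair satisfies
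$$m\le\frac{3I}{pq}\le54,\qquad |J\cap Q|\le\frac{3I}p,\qquad |J'\cap P|\le\frac{3I}q.$$

Let $U$ be given by Lemma 7.1 for this pair. Form $Z^\circ$ by removing $U$ from $X$, together with a thin collar of $F$ if $F\not\subseteq U$. Then $h(Z^\circ)\le54+(g-1)$. Since $Z^\circ$ contains $Z$, it is large.

Push $J$ and $J'$ into $U$ so that they are disjoint, $J$ misses $P$, and $J'$ misses $Q$. They form a marking $\Lambda$ for $Z^\circ$ with
$$|P\cap\Lambda|\le\frac{3I}q,\qquad |Q\cap\Lambda|\le\frac{3I}p.$$
Apply Lemma 6.1, and let $p_1$, $q_1$ and $I_1$ refer to the resulting tidy configuration.

Every inner disk of $P$ now meets $\Lambda$. For an unpunctured disk this is condition (b). A punctured disk missing $\Lambda$ would contradict Lemma 5.1, because $J'$ bounds a disk in $X(\beta)$ that misses the large region. Hence $p_1\le3I/q$, and symmetrically $q_1\le3I/p$. Applying Lemma 6.2 to both configurations,
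$$\mu(g+53)\le I_1\le18p_1q_1\le162\,\frac{I^2}{pq}\le2916\,I.\qquad∎$$
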